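\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{The canonical trace of Hibi rings and $(0,1)$-graded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Herzog, Mohammadi and Page computed the trace of the canonical module for the Hibi rings which are Gorenstein on the punctured spectrum. We compute this ideal and its powers for every Hibi ring, and show that its isolated primary components are symbolic powers. We also extend their theorem to all Cohen--Macaulay toric rings of $(0,1)$-polytopes, normal or not. Its conclusion that the trace is a power of the maximal ideal is proved for a larger class of multigraded domains, which need not be toric.

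\section{Introduction}

Let $R$ be a standard graded Cohen--Macaulay algebra over a field $K$, with graded maximal ideal $\mm$ and canonical module $\omega_R$. The images of all homomorphisms $\omega_R\to R$ generate an ideal $\tr(\omega_R)$, the canonical trace, whose zero set is the non-Gorenstein locus of $R$ \cite[Lemma 2.1]{HHS}. Suppose that $R=K[P]$ is the Hibi ring of a finite poset $P$ with connected components $P_1,\dots,P_m$, and put $N=\max\{\rank P_i-\rank P_j\}$. The main theorem of Herzog, Mohammadi and Page \cite[Theorem 3.4]{HMP} is the equivalence of the following conditions:
\begin{enumerate}
\item every Segre factor $K[P_i]$ of $R$ is Gorenstein;
\item $\tr(\omega_R)=\mm^N$;
\item $\tr(\omega_R)$ contains a power of $\mm$, that is, $R$ is Gorenstein on the punctured spectrum.
\end{enumerate}
We improve this theorem in two directions. We determine the trace for all posets, and we prove the equivalence for much larger classes of rings.

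\smallskip

\noindent{\bf 1.1. Hibi rings.} For an arbitrary poset, Miyazaki and Page \cite{MP} determined the \emph{radical} of $\tr(\omega_{K[P]})$; see also Rose \cite{Ro}. Theorem~\ref{formula} gives the ideal itself. Each cycle $C$ in the Hasse diagram of $P\cup\{\pm\infty\}$ defines a linear form $\nu_C$ and an integer $d(C)\geq0$, and a monomial $\xb^f\in K[P]$ satisfies
\[
\xb^f\in\tr(\omega_{K[P]})^k\quad\Longleftrightarrow\quad \nu_C(f)\geq k\,d(C)\ \text{ for all cycles } C.
\]
In particular, all powers of the trace are integrally closed. The formula yields a primary decomposition, and Theorem~\ref{symbolic} identifies each isolated component as a symbolic power with an explicit exponent. Thus the equivalence of (2) and (3) holds, with a suitable exponent, in every localization of a Hibi ring at a prime. Embedded components occur and need not be symbolic powers, see Example~\ref{embedded}. We do not have a combinatorial classification of the embedded primes.

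\smallskip

\noindent{\bf 1.2. $(0,1)$-graded domains and toric rings.} The Gorenstein property on the punctured spectrum has been characterized for chain polytopes \cite{MP} and for stable set polytopes of perfect and h-perfect graphs \cite{HS,Mi2}. Hall, K\"olbl, Matsushita and Miyashita \cite{HKMM} treated all $(0,1)$-polytopes with the integer decomposition property, under the stronger assumption $\tr(\omega_R)\supset\mm$. In Theorem~\ref{toric} we prove the equivalence of (1), (2) and (3) for every Cohen--Macaulay toric ring of a $(0,1)$-polytope. This includes every Cohen--Macaulay algebra generated by squarefree monomials of one degree.

The use of Minkowski summands for this problem goes back to \cite{HKMM}. We rely on the recent description of the summands of $(0,1)$-polytopes by Higashitani, Padrol and Sanyal \cite{HPS}. For normal rings, the equivalence of (1) and (3) can be deduced from their result by standard toric geometry. Without normality it is not clear that the Segre factors are even Cohen--Macaulay, and for this we prove a vanishing theorem, Proposition~\ref{vanishing}.

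The equivalence of (2) and (3) does not require a toric ring. By Corollary~\ref{canonical}, it holds for every geometrically integral Cohen--Macaulay algebra whose generators have distinct multidegrees with entries $0$ and $1$. Examples are the Cohen--Macaulay coordinate rings of irreducible torus-stable subvarieties of Grassmannians. Among such rings, the trace was already known for generic determinantal rings \cite{FHST} and Schubert cycles \cite{Ki}. For Stanley--Reisner rings, which our result does not cover, see \cite{MV}.

\section{The trace of the canonical module for $(0,1)$-graded domains}

If $M$ is a nonzero fractional ideal of a domain $R$, then $\tr(M)=M\cdot M^{-1}$, where $M^{-1}=R:M$ is taken in the field of fractions \cite[Lemma 1.1]{HHS}. For a graded module $M$ we write $\alpha(M)=\min\{k: M_k\neq0\}$.

\begin{Definition}
Let $A\subset\{0,1\}^n$ with $|A|\geq2$. A standard graded $K$-algebra $R$ is {\bf $(0,1)$-graded} with {\bf weight set} $A$ if it has a $\ZZ^{n+1}$-grading such that $R_1$ has a basis $(y_a)_{a\in A}$ with $y_a$ homogeneous of multidegree $(1,a)$.
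\end{Definition}

We always delete the coordinates which are constant on $A$. The set $A$ is the vertex set of $\conv(A)$, and by faces, facets and edges of $A$ we mean the vertex sets of those of $\conv(A)$. A {\bf decomposition} $A=A_1\times\dots\times A_m$ is a partition of the coordinates into nonempty blocks such that $A$ is the product of its projections $A_i$. We call $A$ {\bf indecomposable} if this forces $m=1$. The $i$th block of a vector $a$ is denoted by $a_i$, and its $j$th coordinate by $a(j)$.

The next lemma is a form of the main result of \cite{HPS}. We include a short proof.

\begin{Lemma}\label{rigid}
Let $\mu\colon A\to\ZZ^n$ be a map such that for each edge $\{a,b\}$ we have $\mu(b)-\mu(a)=\lambda_{ab}(b-a)$ with $\lambda_{ab}\in\ZZ$. Then there are a decomposition $A=A_1\times\dots\times A_m$, pairwise distinct integers $\lambda_1,\dots,\lambda_m$ and a vector $u\in\ZZ^n$ such that
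\[
\mu(a)=u+(\lambda_1a_1,\dots,\lambda_ma_m)\quad\text{for all } a\in A.
\]
\end{Lemma}

\begin{proof}
Fix a coordinate $j$. The faces $\{a(j)=0\}$ and $\{a(j)=1\}$ have connected edge graphs, and $\mu(a)(j)$ does not change along their edges. Hence $\mu(a)(j)=u(j)+\ell_j\,a(j)$ for some integers $u(j)$ and $\ell_j$. Group the coordinates into blocks according to the value of $\ell_j$, and let $A_i$ be the projections of $A$. It remains to show that $A=\prod A_i$.

If $\{a,b\}$ is an edge and $a(j)\neq b(j)$, then $\ell_j=\lambda_{ab}$. So each edge changes only one block. Let $w=w_1+\dots+w_m$ be a linear form, where $w_i$ involves only the $i$th block, and let $a\in A$ maximize $w$. No $w_i$ increases along an edge leaving $a$, so $a$ maximizes every $w_i$. Therefore each linear form has the same maximum on $\conv(A)$ and on $\prod\conv(A_i)$. These polytopes are then equal, and so are their vertex sets.
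\end{proof}

We state the main result of this section without a Cohen--Macaulay hypothesis, since Section~\ref{sec:toric} needs it in this form.

\begin{Theorem}\label{power}
Let $R$ be a $(0,1)$-graded algebra with weight set $A$ such that $R\otimes_K\overline K$ is a domain. Let $M\neq0$ be a multigraded ideal, and assume that $\depth R\geq2$ and $\depth M\geq2$. If $\tr(M)\supset\mm^\ell$ for some $\ell$, then
\[
\tr(M)=\mm^N,\qquad\text{where } N=\alpha(M)+\alpha(M^{-1}).
\]
If in addition $A$ is indecomposable, then $N=0$.
\end{Theorem}

\begin{proof}
By faithfully flat base change we may assume that $K=\overline K$. The Nullstellensatz provides a $K$-algebra homomorphism $\varepsilon\colon R[y_a^{-1}:a\in A]\to K$, and we rescale the $y_a$ so that $\varepsilon(y_a)=1$. Let $\Gamma$ be the multiplicative group generated by the $y_a$. An element of $\Gamma$ which is algebraic over $K$ lies in $K$, so it equals its image $1$ under $\varepsilon$. Thus
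\begin{equation}\label{gamma}
\Gamma\cap K=\{1\}\quad\text{and}\quad\Gamma\text{ is torsion-free}.
\end{equation}
The depth assumptions say that $R=\bigcap_aR[y_a^{-1}]$ and $M=\bigcap_aM[y_a^{-1}]$. The first equality implies $M^{-1}=\bigcap_aM^{-1}[y_a^{-1}]$.

\smallskip
\noindent\emph{Step 1: local generators.} Since $a\in A$ is a vertex, the component of $R$ of multidegree $\ell(1,a)$ is spanned by $y_a^\ell$. Hence $y_a^\ell=ss'$ with multihomogeneous $s\in M$ and $s'\in M^{-1}$, and so $M[y_a^{-1}]=sR[y_a^{-1}]$. Dividing $s$ by a power of $y_a$, we get a generator $s_a$ of $M[y_a^{-1}]$ with a multidegree of the form $(0,\mu(a))$.

Let $\{a,b\}$ be an edge. Choose an integral linear form which vanishes on $(1,a)$ and $(1,b)$ and is positive on $(1,c)$ for all other $c\in A$. It gives $R[y_a^{-1},y_b^{-1}]$ a nonnegative grading. The part of degree zero is spanned by the Laurent monomials in $y_a$ and $y_b$, which have distinct multidegrees. As $s_b/s_a$ is a multihomogeneous unit of this ring, it is a scalar multiple of $(y_b/y_a)^{\lambda_{ab}}$ for some $\lambda_{ab}\in\ZZ$.

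Fix $o\in A$. The edge graph of $A$ is connected, so after multiplying the $s_a$ by scalars we have $s_a\in\Gamma s_o$ for all $a$. Then \eqref{gamma} gives
\begin{equation}\label{transition}
s_b=(y_b/y_a)^{\lambda_{ab}}s_a\quad\text{for every edge }\{a,b\}.
\end{equation}
In particular Lemma~\ref{rigid} applies to $\mu$. Let $A_i$, $\lambda_i$ and $u$ be as in that lemma.

\smallskip
\noindent\emph{Step 2: the Segre relations hold in $R$.} For $a\in A$ and $p\in A_i$, let $a[p]$ be $a$ with its $i$th block replaced by $p$. The edges of $A$ are the pairs $\{a[p],a[q]\}$ with $\{p,q\}$ an edge of some $A_i$, and for such an edge the exponent in \eqref{transition} is $\lambda_i$. Let $\{p',q'\}$ be an edge of $A_j$ with $j\neq i$, and abbreviate $a[p][p']$ to $pp'$. Computing $s_{qq'}/s_{pp'}$ along the two paths around the square, we find
\[
\left(\frac{y_{pp'}\,y_{qq'}}{y_{qp'}\,y_{pq'}}\right)^{\lambda_i-\lambda_j}=1.
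\]
Since $\lambda_i\neq\lambda_j$, the fraction equals $1$ by \eqref{gamma}. The edge graph of $\prod_{j\neq i}A_j$ is connected, so $y_{a[q]}/y_{a[p]}$ does not depend on $a$. Put $z_{i,p}=y_{o[p]}/y_o$ for $p\in A_i$. Then
\begin{equation}\label{segre}
y_a=y_o\prod_{i=1}^m z_{i,a_i}\qquad\text{and}\qquad s_a=s_o\prod_{i=1}^m z_{i,a_i}^{\lambda_i},
\end{equation}
because both formulas hold for $a=o$ and are preserved along edges. Let $V_i$ be the $K$-span of the $z_{i,p}$ with $p\in A_i$. By \eqref{segre}, $R_k=y_o^k\prod_iV_i^k$ for $k\geq0$, where $V_i^0=K$.

\smallskip
\noindent\emph{Step 3: the components of $M$.} Put $\lambda_-=\min\lambda_i$ and $\lambda_+=\max\lambda_i$. We claim that
\begin{equation}\label{components}
M_k\supset s_oy_o^k\prod_iV_i^{k+\lambda_i}\ \text{ for } k\geq-\lambda_-,\qquad M_k=0\ \text{ for } k<-\lambda_-.
\end{equation}
Let $k\geq-\lambda_-$, and let $g$ be the product of $s_oy_o^k$ and, for each $i$, of $k+\lambda_i$ factors $z_{i,p}$. For every $a\in A$, formula \eqref{segre} shows that $g/(s_ay_a^k)$ is a product of elements $z_{i,p}/z_{i,a_i}=y_{a[p]}/y_a$. Hence $g\in\bigcap_aM[y_a^{-1}]=M$.

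Next let $0\neq g\in M$ have multidegree $(k,\beta)$. For every $a\in A$ we have $g/(s_ay_a^k)\in K[y_b/y_a:b\in A]$. So $\beta-\mu(a)-ka$ is a nonnegative combination of the vectors $b-a$. Let $j$ be a coordinate in the $i$th block. Taking first $a$ with $a(j)=0$ and then $a$ with $a(j)=1$, we obtain $0\leq\beta(j)-u(j)\leq k+\lambda_i$. This proves \eqref{components}.

The module $M^{-1}[y_a^{-1}]$ is generated by $s_a^{-1}$. So the same argument proves \eqref{components} for $M^{-1}$, with $s_o^{-1}$ and $-\lambda_i$ in place of $s_o$ and $\lambda_i$. It follows that $\alpha(M)=-\lambda_-$, $\alpha(M^{-1})=\lambda_+$ and $N=\lambda_+-\lambda_-$. For degree reasons $\tr(M)\subset\mm^N$. Equality holds because
\[
M_{-\lambda_-}\cdot(M^{-1})_{\lambda_+}\supset y_o^N\prod_iV_i^N=R_N.
\]
If $A$ is indecomposable, then $m=1$ and $N=0$.
\end{proof}

The canonical module of a multigraded domain is, up to a shift, isomorphic to a multigraded ideal. Moreover, a $(0,1)$-graded domain has dimension at least $2$, since any two of the $y_a$ are algebraically independent. We obtain the following.

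\begin{Corollary}\label{canonical}
Let $R$ be a Cohen--Macaulay $(0,1)$-graded algebra such that $R\otimes_K\overline K$ is a domain, and let $N=\alpha(\omega_R)+\alpha(\omega_R^{-1})$. Then $R$ is Gorenstein on the punctured spectrum if and only if $\tr(\omega_R)=\mm^N$. If the weight set is indecomposable, this happens if and only if $R$ is Gorenstein.
\end{Corollary}

The entries of a generic matrix have distinct $(0,1)$-weights for the grading by rows and columns, and so do the Pl\"ucker coordinates for the grading by columns. Hence, for $K=\overline K$, the corollary applies to every Cohen--Macaulay quotient of dimension at least $2$ by a prime ideal which is homogeneous for one of these gradings.

\begin{Example}
(a) The domain hypothesis cannot be dropped. The $(0,1)$-graded ring $K[x,y]/(x^2,y)^2$ is free over $K[x^2,y]/(x^2,y)^2$, so its canonical trace is $(x^2,y)$.

(b) We cannot allow weights in $\{0,1,2\}^n$, even for normal toric rings. Let
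\[
R=K[s_1,\,s_1x,\,s_2,\,s_2x,\,s_2x^2,\,s_3,\,s_3x,\,s_3x^2].
\]
This is the coordinate ring of a smooth scroll, so it is Gorenstein on the punctured spectrum. By \cite[Proposition 4.1 and Corollary 4.2]{HMP}, a Laurent monomial $s_1^ps_2^qs_3^rx^e$ lies in $\omega_R^{\pm1}$ if and only if $p,q,r,e$ and $p+2q+2r-e$ are all at least $\pm1$. From $(0,2,0,0)=(1,1,1,1)+(-1,1,-1,-1)$ we get $s_2^2\in\tr(\omega_R)$. Such a decomposition of $(2,0,0,0)$ would have to be $(p,1,1,1)+(2-p,-1,-1,-1)$ with $p\geq1$, but the fifth form has the value $-1-p$ on the second summand. So $s_1^2\notin\tr(\omega_R)$, and the trace is not a power of $\mm$.
\end{Example}

\section{The case of Hibi rings}

Let $P$ be a finite poset, and let $\hat P$ be obtained by adjoining a least element $-\infty$ and a greatest element $\infty$. Let $L$ be the lattice of maps $f\colon\hat P\to\ZZ$ with $f(\infty)=0$, and write $\xb^f=t^{f(-\infty)}\prod_{v\in P}x_v^{f(v)}$. For an edge $e=(u\lessdot v)$ of the Hasse diagram of $\hat P$, put $\delta f(e)=f(u)-f(v)$. The Hibi ring $R=K[P]$ of \cite{Hi} is spanned by the $\xb^f$ with $\delta f\geq0$. The modules $\omega_R$ and $\omega_R^{-1}$ are spanned by the $\xb^f$ with $\delta f\geq1$ and $\delta f\geq-1$, respectively \cite[Proposition 3.2 and Corollary 3.3]{HMP}.

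Let $W$ be a closed walk in the Hasse diagram, and let $W^+$ and $W^-$ be the multisets of edges which it traverses upwards and downwards. Its {\bf imbalance} is $|W^+|-|W^-|$, and $W$ is {\bf unbalanced} if this number is nonzero. We set
\[
d(W)=\bigl|\,|W^+|-|W^-|\,\bigr|,\qquad \nu_W(f)=\sum_{e\in W^+}\delta f(e)=\sum_{e\in W^-}\delta f(e).
\]
The two sums agree because $W$ is closed. A {\bf cycle} is a cycle of the Hasse diagram viewed as an undirected graph.

\begin{Theorem}\label{formula}
Let $R=K[P]$ and $k\geq1$. Then $\tr(\omega_R)^k$ is spanned by the monomials $\xb^f\in R$ such that
\[
\nu_C(f)\geq k\,d(C)\quad\text{for every cycle $C$ of }\hat P.
\]
\end{Theorem}

The proof uses the classical shortest path method for systems of difference inequalities. In the language of discrete convexity it describes a sum of two L-convex sets; such sums are treated in general by Moriguchi and Murota \cite{MM}. For the powers of $\omega_R$ and $\omega_R^{-1}$, which appear in the last step, see also \cite{Mi1}.

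\begin{proof}
If $\xb^f\in\tr(\omega_R)^k$, then $f=g+h$ with $\delta g\geq k$ and $\delta h\geq-k$. Orient a given cycle $C$ so that $|C^+|\geq|C^-|$. Then
\[
\nu_C(f)=\sum_{e\in C^+}\delta g(e)+\sum_{e\in C^-}\delta h(e)\geq k\,d(C).
\]

Conversely, let $\xb^f\in R$ satisfy the inequalities. Replace each edge $e=(u\lessdot v)$ by an arc $u\to v$ of length $-k$ and an arc $v\to u$ of length $\delta f(e)+k$. A directed cycle with two arcs has length $\delta f(e)\geq0$. Any other directed cycle comes from an oriented cycle $C$, and has length $\nu_C(f)-k(|C^+|-|C^-|)\geq0$. So the least length $g(w)$ of a directed walk from $\infty$ to $w$ exists, and $g(\infty)=0$. The triangle inequalities for the two arcs of $e$ give
\[
k\leq\delta g(e)\leq\delta f(e)+k.
\]
Thus $h=f-g$ satisfies $\delta h\geq-k$. For $0\leq j<k$ put $g_j=\lfloor(g+j)/k\rfloor$ and $h_j=\lfloor(h+j)/k\rfloor$. These maps lie in $L$ and satisfy $\delta g_j\geq1$ and $\delta h_j\geq-1$. Since $\sum g_j=g$ and $\sum h_j=h$, we get $\xb^f=\prod_j\xb^{g_j}\xb^{h_j}\in\tr(\omega_R)^k$.
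\end{proof}

\begin{Corollary}
The Rees algebra of $\tr(\omega_{K[P]})$ is normal and Cohen--Macaulay. In particular, all powers of the trace are integrally closed.
\end{Corollary}

\begin{proof}
The Rees algebra is the semigroup ring of the lattice points $(f,k)$ in the rational cone given by $k\geq0$, $\delta f\geq0$ and $\nu_C(f)\geq k\,d(C)$. Now apply \cite{Ho}.
\end{proof}

We turn to the primary decomposition. A subset $Q\subset\hat P$ is {\bf convex} if it contains every element lying between two of its elements. Let $Q$ be convex and connected with $|Q|\geq2$. The monomials $\xb^f\in R$ with $f$ not constant on $Q$ span a prime ideal $\pp_Q$. By convexity, $\hat P$ has a linear extension in which the elements of $Q$ are consecutive. Choose $f_Q\in L$ which is constant on $Q$ and otherwise strictly decreasing along this extension. Testing with $\xb^{f_Q}\notin\pp_Q$, we see that $\pp_{Q'}\subset\pp_Q$ if and only if $Q'\subset Q$.

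Let $[C]$ be the smallest convex set containing a cycle $C$; it is connected. For $\xb^f\in R$ we have $\nu_C(f)\geq0$, with equality if and only if $f$ is constant on $[C]$. So $\nu_C$ defines a monomial valuation with center $\pp_{[C]}$. If $Q=[C]$ for some unbalanced cycle, it follows that
\[
J_Q=\bigl(\xb^f\in R:\ \nu_C(f)\geq d(C)\text{ for all cycles $C$ with }[C]=Q\bigr)
\]
is $\pp_Q$-primary. Call a convex set {\bf critical} if it is minimal among the convex sets containing an unbalanced cycle. Theorem~\ref{formula} now gives the following refinement of the descriptions of the non-Gorenstein locus in \cite{MP,Ro}.

\begin{Corollary}\label{primary}
We have the (possibly redundant) primary decomposition $\tr(\omega_R)=\bigcap_QJ_Q$, where $Q$ runs over the sets $[C]$ with $C$ unbalanced. The minimal primes of $\tr(\omega_R)$ are the $\pp_Q$ with $Q$ critical.
\end{Corollary}

Let $B_Q$ be the semigroup ring of the order-reversing maps $Q\to\ZZ$, taken modulo constant maps. It is normal, hence Cohen--Macaulay. The ring $R[\xb^{-f_Q}]$ is spanned by the $\xb^f$ with $\delta f\geq0$ on the edges of $Q$. A splitting of the restriction map $L\to\ZZ^Q/\ZZ$ therefore identifies it with a Laurent polynomial ring over $B_Q$. Since $Q$ need not have a least or a greatest element, $B_Q$ has no evident standard grading. For critical sets we can construct one.

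\begin{Lemma}\label{graded}
If $Q$ is critical, then $B_Q$ is a $(0,1)$-graded algebra generated by monomials of degree one.
\end{Lemma}

\begin{proof}
Call the minimal and maximal elements of $Q$ extremal. Removing one of them leaves a convex set, which contains no unbalanced cycle. A closed walk splits into cycles and edges traversed back and forth, and the imbalance is additive. Hence
\begin{equation}\label{visits}
\text{every unbalanced closed walk in $Q$ visits all extremal elements.}
\end{equation}

There is an unbalanced closed walk consisting of maximal chains of $Q$, traversed alternately upwards and downwards. To obtain one, take an unbalanced cycle, and at each turning point continue to an extremal element and come back. Let $W$ be such a walk with the least number of chains. An extremal element can occur in $W$ only as a turning point. If it occurred twice, then $W$ would split into two walks with fewer chains, one of them unbalanced. So $W$ visits each extremal element exactly once. We define $\deg f=\nu_W(f)$.

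Let $f$ be an irreducible element of the semigroup of $B_Q$. Modulo constants, $f$ is the sum of the characteristic functions of its upper level sets. So $f=\chi_I$ for a poset ideal $\emptyset\neq I\subsetneq Q$. Now $\chi_I$ is the sum of the $\chi_D$ over the components $D$ of $I$. Modulo constants, it is also the sum of the $\chi_{Q\setminus D}$ over the components $D$ of $Q\setminus I$. Hence $I$ and $Q\setminus I$ are connected.

The number $\deg\chi_I$ counts the upward chains of $W$ which start in $I$ and end outside $I$. It is positive, since both $I$ and $Q\setminus I$ contain extremal elements. Suppose that there are two such chains, from $p$ to $q$ and from $p'$ to $q'$. These elements occur on $W$ in the cyclic order $p,q,p',q'$. A path from $p$ to $p'$ inside $I$ splits $W$ into two closed walks whose imbalances add up to that of $W$. One of them avoids $q$ and the other avoids $q'$, which contradicts \eqref{visits}.

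Thus every irreducible element has degree $1$. The map $f\mapsto(\deg f,\delta f)$ is injective on $\ZZ^Q/\ZZ$, and $\delta\chi_I$ is a $(0,1)$-vector. This is the required multigrading.
\end{proof}

\begin{Theorem}\label{symbolic}
Let $Q\subset\hat P$ be critical, and let $N_Q$ be the maximum of $d(C)$ over the cycles $C$ in $Q$. Then the $\pp_Q$-primary component of $\tr(\omega_{K[P]})$ is the symbolic power $\pp_Q^{(N_Q)}$.
\end{Theorem}

\begin{proof}
Let $\nn$ be the monomial maximal ideal of $B_Q$. In $R[\xb^{-f_Q}]$ the ideals $\nn$ and $\pp_Q$ have the same extension, and so do $\tr(\omega_{B_Q})$ and $\tr(\omega_R)$. It therefore suffices to prove that $\tr(\omega_{B_Q})=\nn^{N_Q}$.

We have $\nu_C(f_Q)=0$ exactly when $C$ lies in $Q$. So by Theorem~\ref{formula}, the monomials of $\tr(\omega_{B_Q})$ are given by the inequalities $\nu_C(f)\geq d(C)$ for the cycles in $Q$. If such a cycle is unbalanced, then $[C]=Q$, so $\nu_C\geq1$ on the monomials of $\nn$. Hence $\nn^{N_Q}\subset\tr(\omega_{B_Q})$. Lemma~\ref{graded} and Corollary~\ref{canonical} now give $\tr(\omega_{B_Q})=\nn^N$ for some $N\leq N_Q$.

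Let $q$ be a maximal element of $Q$ and $f=\chi_{Q\setminus\{q\}}$. A cycle $C$ in $Q$ passes through $q$ at most once, so $\nu_C(f)\leq1$. The monomial with exponent $Nf$ lies in $\nn^N$, whence $d(C)\leq\nu_C(Nf)\leq N$. Thus $N_Q\leq N$.
\end{proof}

\begin{Corollary}
Let $\pp$ be any prime ideal of a Hibi ring $R$. Then $R_\pp$ is Gorenstein on its punctured spectrum if and only if $\tr(\omega_{R_\pp})$ is a power of $\pp R_\pp$.
\end{Corollary}

\begin{proof}
The first condition means that $R_\pp$ is Gorenstein or that $\pp$ is a minimal prime of $\tr(\omega_R)$. Apply Corollary~\ref{primary} and Theorem~\ref{symbolic}.
\end{proof}

The trace is not always an intersection of symbolic powers of primes.

\begin{Example}\label{embedded}
Let $P=\{v_1,\dots,v_7\}$ have the cover relations
\[
v_1\lessdot v_2,\qquad v_1\lessdot v_3\lessdot v_4,\qquad v_5\lessdot v_6\lessdot v_2,
\]
and write $x_i=x_{v_i}$. The Hasse diagram of $\hat P$ is a subdivision of the complete graph on $\{-\infty,v_1,v_2,\infty\}$, so it has seven cycles. For $k=1$, their inequalities amount to
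\[
f(v_1)\geq1,\quad f(-\infty)-f(v_2)\geq1,\quad f(-\infty)\geq2,\quad f(-\infty)+f(v_1)-f(v_2)\geq3.
\]
The monomial $w=t^2x_1\cdots x_7$ violates only the last one, and $\mm w\subset\tr(\omega_R)$. So $\mm$ is an embedded prime. Suppose that $\tr(\omega_R)\subset\pp^{(j)}$ for a prime $\pp$. If $\pp\neq\mm$, then $\mm w\subset\pp^{(j)}$ gives $w\in\pp^{(j)}$. If $\pp=\mm$, then $j\leq2$ because $t^2x_1^2\in\tr(\omega_R)$, and again $w\in\pp^{(j)}$. Thus $w$ lies in every symbolic power containing the trace, but not in the trace.
\end{Example}

\section{The case of toric rings of $(0,1)$-polytopes}\label{sec:toric}

Let $A\subset\{0,1\}^n$ be as in Section 2, and let $R=K[A]$ be generated by the monomials $y_a=tx^a$ with $a\in A$. We do not assume that $R$ is normal. Let $S$ and $G$ be the semigroup and the group generated by the vectors $(1,a)$. For $\beta\in G$ we write $\xb^\beta$ for the corresponding Laurent monomial and $|\beta|$ for its degree in $t$. For a face $F$ of $A$, put $S_F=S+\sum_{a\in F}\ZZ(1,a)$.

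Let $d=\dim R$. Whether or not $R$ is Cohen--Macaulay, $\omega_R$ denotes the multigraded dual of $H^d_\mm(R)$. By \cite[Theorem 6.2.5]{BH}, the module $H^d_\mm(R)$ is the quotient of $K[G]$ by the sum of the $K[S_F]$ over all facets $F$. Hence $\omega_R\subset K[G]$, and
\begin{equation}\label{omega}
\xb^\beta\in\omega_R\quad\Longleftrightarrow\quad-\beta\notin S_F\text{ for every facet $F$ of $A$}.
\end{equation}
Since $S_F$ is invariant under translation by $(1,a)$ for $a\in F$, this shows that $\omega_R=\bigcap_a\omega_R[y_a^{-1}]$. In other words, $\depth\omega_R\geq2$.

\begin{Proposition}\label{vanishing}
Let $R=K[A]$. Assume that the scheme $X=\Proj R$ is Cohen--Macaulay and that $\omega_R=\xb^cR$ for some $c\in G$. Put $r=|c|$. Then $H^j(X,\OO_X(k))=0$ for all $j$ and all $k$ with $-r<k<0$.
\end{Proposition}

\begin{proof}
Let $\beta\in G$ with $|\beta|=k$ and $-r<k<0$. Since $R_k=0$, we have $H^j(X,\OO_X(k))_\beta=H^{j+1}_\mm(R)_\beta$. Call $\beta$ acyclic if these spaces vanish for all $j$. Put $\beta'=-c-\beta$, so that also $-r<|\beta'|<0$. The dualizing sheaf of $X$ is $\OO_X(-r)$, and Serre duality gives perfect pairings
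\[
H^j(X,\OO_X(k))\times H^{d-1-j}(X,\OO_X(-r-k))\to H^{d-1}(X,\OO_X(-r)).
\]
They are induced by multiplication of \v Cech cochains, so they respect multidegrees. The target is dual to $(\omega_R)_r=K\xb^c$, so it has multidegree $-c$. Hence $\beta$ is acyclic if and only if $\beta'$ is.

The first coordinate of $\{0,1\}^n$ divides $A$ into two faces $F$ and $F'$, which we may label in either order. Let $\varphi$ be the linear form on $G$ with $\varphi(1,a)=0$ for $a\in F$ and $\varphi(1,a)=1$ for $a\in F'$.

\smallskip
\noindent\emph{Claim. If $\varphi(\beta')<0$ and $\beta\notin S_{F'}$, then $\beta$ is acyclic.}
\smallskip

Write $R$ as a quotient of the polynomial ring $T=K[Y_a:a\in A]$. Let $I=(Y_a:a\in F')$ and $s=|F'|$, and for $\tau\subset F$ put $Y_\tau=\prod_{a\in\tau}Y_a$. The \v Cech complex on all the variables is the tensor product of those for $F$ and for $F'$. So it suffices to show that
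\begin{equation}\label{columns}
H^j_I(R[Y_\tau^{-1}])_\beta=0\quad\text{for all $j$ and all }\tau\subset F.
\end{equation}
For $\tau=\emptyset$, every summand of the \v Cech complex for $F'$ lies in $K[S_{F'}]$, and \eqref{columns} follows from $\beta\notin S_{F'}$.

Let $\tau\neq\emptyset$, and let $\mathbb F$ be the minimal multigraded free resolution of $R$ over $T$. Its basis elements have $\varphi$-degree at least $0$, and the generator of $\omega_T$ has $\varphi$-degree $s$. So $\mathbb D=\operatorname{Hom}_T(\mathbb F,\omega_T)$ is a finite free complex with basis elements of $\varphi$-degree at most $s$. Since $R[Y_\tau^{-1}]$ is a Cohen--Macaulay domain, the only cohomology module of $\mathbb D[Y_\tau^{-1}]$ is $\omega_R[Y_\tau^{-1}]$. Furthermore, $H^j_I(T[Y_\tau^{-1}])$ is zero for $j\neq s$, and for $j=s$ it lives in $\varphi$-degrees at most $-s$. Therefore the modules $H^j_I(\omega_R[Y_\tau^{-1}])$ are the cohomology modules of $\mathbb D\otimes_TH^s_I(T[Y_\tau^{-1}])$, and they live in $\varphi$-degrees at most $0$. Now \eqref{columns} follows from $\omega_R=\xb^cR$ and $\varphi(\beta+c)=-\varphi(\beta')>0$. This proves the claim.

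As $|\beta'|<0$, we can label the two faces so that $\varphi(\beta')<0$. If $\beta\notin S_{F'}$, we are done. So suppose that $\beta\in S_{F'}$. The form $|\cdot|-\varphi$ is nonnegative on $S_{F'}$, and hence $\varphi(\beta)\leq|\beta|<0$. Moreover $\beta'\notin S_{F'}$. Indeed, otherwise $-c=\beta+\beta'\in S_{F'}$, which contradicts \eqref{omega} for a facet containing $F'$. The claim, with $\beta$ and $\beta'$ interchanged, shows that $\beta'$ is acyclic. Hence so is $\beta$.
\end{proof}

A decomposition $A=A_1\times\dots\times A_m$ expresses $K[A]$ as the Segre product of the rings $K[A_i]$. Write $a(B)=-\alpha(\omega_B)$ for the $a$-invariant. We use the following result \cite[Proposition 2.2 and Theorem 2.5]{HMP}. If $B_1,\dots,B_m$ are standard graded Gorenstein toric rings of dimension at least $2$ with negative $a$-invariants, then their Segre product $R$ is Cohen--Macaulay, and
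\begin{equation}\label{hmp}
\omega_R=\omega_{B_1}\sharp\cdots\sharp\,\omega_{B_m},\qquad\tr(\omega_R)=\mm^{\max\{a(B_i)-a(B_j)\}}.
\end{equation}

\begin{Theorem}\label{toric}
Let $A=A_1\times\dots\times A_m\subset\{0,1\}^n$ with all $A_i$ indecomposable, and assume that $R=K[A]$ is Cohen--Macaulay. Put $B_i=K[A_i]$ and $N=\max\{a(B_i)-a(B_j)\}$. Then the following conditions are equivalent:
\begin{enumerate}
\item every $B_i$ is Gorenstein;
\item $\tr(\omega_R)=\mm^N$;
\item $\tr(\omega_R)\supset\mm^\ell$ for some $\ell\geq0$.
\end{enumerate}
If they hold, then $R$ is level, that is, $\omega_R$ is generated in a single degree.
\end{Theorem}

\begin{proof}
For $m=1$ this is Corollary~\ref{canonical}, so let $m\geq2$. Then $X=\Proj R$ is the product of the varieties $X_i=\Proj B_i$, and $0<\dim X_i<\dim X$. As $R$ is Cohen--Macaulay, $H^j(X,\OO_X(k))=0$ for $0<j<\dim X$ and all $k$. For $k\geq0$ each $\OO_{X_i}(k)$ has a nonzero section, so the K\"unneth formula gives
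\begin{equation}\label{kunneth}
H^j(X_i,\OO_{X_i}(k))=0\quad\text{for } j>0\text{ and } k\geq0.
\end{equation}
In particular $a(B_i)<0$. If (1) holds, then \eqref{hmp} gives (2) and shows that $\omega_R$ is generated in degree $\max\{-a(B_i)\}$. Clearly (2) implies (3).

Assume (3), and fix $i$. We first show that $\depth B_i\geq2$. Let $t^kx^\gamma$ be a monomial in $\bigcap_{p\in A_i}B_i[(tx^p)^{-1}]$, and let $j$ be a coordinate in the $i$th block. Taking $p$ with $p(j)=0$ and then with $p(j)=1$, we get $0\leq\gamma(j)\leq k$. So $k\geq0$, and we can choose monomials of degree $k$ in the other Segre factors. Their Segre product with $t^kx^\gamma$ lies in $\bigcap_aR[y_a^{-1}]=R$. Hence $t^kx^\gamma\in B_i$, as required.

By (3) the variety $X$ is Gorenstein. The projection $X\to X_i$ is faithfully flat, so $X_i$ is Gorenstein too. Thus $\omega_{B_i}$ is locally free on the punctured spectrum of $B_i$, and its trace contains a power of the graded maximal ideal. Since $A_i$ is indecomposable, Theorem~\ref{power} gives $\tr(\omega_{B_i})=B_i$. So there is a monomial $\xb^c\in\omega_{B_i}$ with $\xb^{-c}\in\omega_{B_i}^{-1}$, which means that $\omega_{B_i}=\xb^cB_i$.

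Put $r=|c|$ and let $0<j<\dim X_i$. The space $H^j(X_i,\OO_{X_i}(k))$ vanishes for $k\geq0$ by \eqref{kunneth}, for $k\leq-r$ by \eqref{kunneth} and Serre duality, and for $-r<k<0$ by Proposition~\ref{vanishing}. Together with $\depth B_i\geq2$, this shows that $B_i$ is Cohen--Macaulay. Its canonical module is free, so it is Gorenstein.
\end{proof}

When $A$ consists of the characteristic vectors of the poset ideals of $P$, this is \cite[Theorem 3.4]{HMP}. The next corollary was proved in \cite{HKMM} for polytopes with the integer decomposition property.

\begin{Corollary}
In the situation of Theorem~\ref{toric}, the ring $R$ is nearly Gorenstein, that is, $\tr(\omega_R)\supset\mm$, if and only if the $B_i$ are Gorenstein and their $a$-invariants differ by at most one.
\end{Corollary}

Theorem~\ref{toric} also applies to the rings $B_Q$ of Lemma~\ref{graded}. Hence, near the generic point of each component of its non-Gorenstein locus, a Hibi ring is a Laurent polynomial ring over a Segre product of Gorenstein rings.

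The last example shows that, unlike condition (2), the Segre product structure does not extend to all the rings of Corollary~\ref{canonical}.

\begin{Example}
Let $B=K[u_1,\dots,u_4]\,\sharp\,K[v_1,\dots,v_5]$, and let
\[
R=B/(u_1u_4v_2v_3-u_2u_3v_1v_4).
\]
Give the $u_i$ the weights $00,10,01,11$ and the $v_j$ the weights $000,100,010,110,001$. Then $R$ is a $(0,1)$-graded Cohen--Macaulay domain. It is not Gorenstein, because $B$ is not. It is Gorenstein on the punctured spectrum, because $\Proj R$ is a hypersurface in $\mathbb P^3\times\mathbb P^4$. This hypersurface has dimension $6$ and degree $2\binom73=70$. The degree of a Segre product of varieties of dimensions $i$ and $6-i$ is divisible by $\binom6i$, and none of $6$, $15$ and $20$ divides $70$. So $R$ is not a Segre product of two standard graded algebras of dimension at least $2$.
\end{Example}

\end{document}
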